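# Firth's Estimator in High-Dimensional Logistic Regression Is Asymptotically Biased, and Its Likelihood Ratio Is a Rescaled Chi-Square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Firth's correction is the standard remedy for the bias of logistic regression with many covariates. Simulations suggest that it keeps working when the number $p$ of covariates is proportional to the sample size $n$, but its exact behavior in this regime has remained open. The obstacle is the penalty, a non-convex log-determinant that couples all the observations.

For Gaussian covariates with arbitrary covariance, signal strength $\gamma$ and $p/n\to\kappa$, we derive four equations that give the limiting bias and variance of the estimator. We also prove that the penalized likelihood-ratio statistic converges to a rescaled chi-square, whose scale can be estimated from the fit. These results hold for the global maximizer, with no further hypothesis, up to a threshold $\kappa_c(\gamma)>1/(12(1+\gamma))$. Beyond it they hold for a local maximizer under an explicit stability condition. The multiplicative bias and the chi-square scale both equal $1+c(\gamma)\kappa^2+O(\kappa^3)$, with the same explicit $c(\gamma)>0$. Thus the correction removes both high-dimensional distortions to first order, and removes neither exactly.

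## 1 Introduction

Analysts who distrust maximum likelihood in a logistic model, because events are few or covariates many, commonly turn to Firth's method [7, 10]. In R, the commands

```
fit   <- logistf(y ~ X)
pvals <- fit$prob
```

return corrected estimates and p-values from penalized likelihood-ratio tests. The justification is an expansion in which $p$ stays fixed. The method is most attractive when $p/n$ is not small, so one would like to know what it does there.

### 1.1 Firth's estimator

We observe pairs $(x_i,y_i)\in\mathbb R^p\times\{\pm1\}$ with $\mathbb P(y_i=1\mid x_i)=\rho'(x_i^\top\beta^0)$, where $\rho(t)=\log(1+e^t)$. Write $w=\rho''$. Firth's estimator $\hat\beta$ maximizes the likelihood times Jeffreys' prior. That is, it minimizes

$$L(\beta)=\sum_{i=1}^n\rho(-y_ix_i^\top\beta)-\frac12\log\det\Big(\sum_{i=1}^n w(x_i^\top\beta)\,x_ix_i^\top\Big).$$

A minimizer exists whenever the design has full rank [11]. We break ties by the lexicographic order of the margin vector $(y_ix_i^\top\beta)_{i\le n}$, a rule that does not depend on the parametrization.

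### 1.2 The penalized likelihood-ratio test

For a set $J$ of $k$ coordinates, the hypothesis $\beta^0_J=0$ is tested with

$$\Lambda=\min_{\beta_J=0}L(\beta)-\min_\beta L(\beta).$$

Both minima use the determinant of the full model. When $p$ is fixed, $2\Lambda$ converges to $\chi^2_k$ under the null.

### 1.3 Does the correction survive in high dimensions?

Without the penalty, classical theory fails when $p/n\to\kappa>0$. Sur, Chen and Candès [19] showed that the likelihood ratio converges to an inflated chi-square. Sur and Candès [18] showed that the maximum likelihood estimator (MLE) overstates every effect by a constant factor.

Kosmidis and Firth [11] observed in simulations that the penalty appears to remove this bias. From a large experiment, Kosmidis and Zietkiewicz [12] conjectured an approximate rescaling rule, under which no rescaling is needed where the MLE exists. To our knowledge, the limiting bias, the limiting variance and the law of $\Lambda$ have not been determined for any $\kappa>0$. We derive all three.

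## 2 Main results

### 2.1 Modelling assumptions

The observations are independent, $x_i\sim\mathcal N(0,\Sigma)$ with $\Sigma\succ0$, and $p/n\to\kappa\in(0,1)$. There is no intercept. We write $\beta^0=\gamma d$, where $d^\top\Sigma d=1$ and $\gamma\ge0$ is fixed. When testing, $k$ is fixed and $d_J=0$. If $\gamma=0$, any such $d$ may be used. Define

$$\alpha(\beta)=d^\top\Sigma\beta,\qquad \sigma(\beta)=\big(\beta^\top\Sigma\beta-\alpha(\beta)^2\big)^{1/2}.$$

Let $\varphi$ be the standard normal density. Let $M$ have density $2\rho'(\gamma m)\varphi(m)$, and let $Z\sim\mathcal N(0,1)$ be independent of $M$. The threshold for existence of the MLE is [3]

$$\kappa_{\rm MLE}(\gamma)=\min_t\mathbb E(tM+Z)_-^2,\qquad x_-=\max(-x,0).$$

### 2.2 A system of equations

For $b>0$ put

$$h_b=\frac{bw}{1+bw},\qquad f_b(u)=\rho(-u)-\tfrac12\log(1+bw(u)),\qquad g_b=-f_b'.$$

The function $f_b$ will act as an effective loss. Differentiation gives

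$$g_b(u)=\rho'(-u)-\tfrac12h_b\tanh\tfrac u2,\qquad f_b''=w\Big[1+h_b-\tfrac b2(1-h_b)^2\tanh^2\tfrac u2\Big].\tag{1}$$

Hence $f_b$ is convex exactly when $b\le2$.

Let $e_{\lambda,b}(v)=\min_u\{f_b(u)+(u-v)^2/(2\lambda)\}$. If

$$\inf_u\,(1+\lambda f_b''(u))>0,\tag{2}$$

the minimizer $U(v)$ is unique and smooth, and we set

$$R(v)=U(v)-v=\lambda g_b(U(v)),\qquad \psi(v)=-R'(v)=\frac{\lambda f_b''(U(v))}{1+\lambda f_b''(U(v))}.$$

Write $V=\alpha M+\sigma Z$ and $U=U(V)$. A *solution* is a point $(\alpha,\sigma,\lambda,b)\in\mathbb R\times(0,\infty)^3$ satisfying (2) and

$$\mathbb E[Mg_b(U)]=0,\qquad \lambda^2\,\mathbb E g_b(U)^2=\kappa\sigma^2,\qquad \mathbb E\psi(V)=\kappa,\qquad \mathbb Eh_b(U)=\kappa.\tag{3}$$

Setting $b=0$ and deleting the last equation gives a form of the system for the MLE in [18].

By Gaussian integration by parts, (3) describes the critical points of

$$\mathcal S(\alpha,\sigma;\lambda,b)=\mathbb E\,e_{\lambda,b}(V)-\frac{\kappa\sigma^2}{2\lambda}+\frac\kappa2\log b .$$

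Let $\Psi(\alpha,\sigma)=\sup_{\lambda,b>0}\mathcal S$. The function $\mathcal S$ is concave in $(1/\lambda,\log b)$, because $e_{\lambda,b}$ is a minimum of concave functions of these variables. So $\Psi=\mathcal S$ at a solution.

**Definition 1.** A solution is *stable* if $\mathbb E\psi(V)^2<\kappa$ and $(\alpha,\sigma)$ is a strict local minimizer of $\Psi$. It is *globally stable* if, in addition, $\kappa<\kappa_{\rm MLE}(\gamma)$ and $(\alpha,\sigma)$ is the unique minimizer of $\Psi$ on $\mathbb R\times[0,\infty)$.

### 2.3 When is there a stable solution?

**Theorem 1.** *There is at most one solution with $b\le2$, and it is globally stable. For each $\gamma\ge0$ there is a number*

$$\kappa_c(\gamma)>\frac1{12(1+\gamma)}$$

*such that this solution exists for all $0<\kappa\le\kappa_c(\gamma)$ and has $b=2$ at $\kappa_c(\gamma)$. The branch continues through stable solutions on an interval beyond $\kappa_c(\gamma)$, and some of these have $b>2$.*

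The explicit lower bound is crude. The threshold itself is found by solving (3) with $b=2$.

### 2.4 The limiting distributions

**Theorem 2.** *Let $(\alpha_*,\sigma_*,\lambda_*,b_*)$ be a globally stable solution. In particular, one may take any $\kappa\le\kappa_c(\gamma)$.*

*(a) We have $\alpha(\hat\beta)\to\alpha_*$ and $\sigma(\hat\beta)\to\sigma_*$ in probability. For any coordinate with $p\,d_j^2=O((\Sigma^{-1})_{jj})$,*

$$\frac{\sqrt p\,(\hat\beta_j-\alpha_*d_j)}{\sqrt{(\Sigma^{-1})_{jj}}}\xrightarrow{\rm d}\mathcal N(0,\sigma_*^2).$$

*(b) Under the null, $2\Lambda\xrightarrow{\rm d}\nu_*\chi^2_k$, where $\nu_*=\sigma_*^2/\lambda_*$.*

*(c) Put $\hat u_i=y_ix_i^\top\hat\beta$. Let $\hat b$ solve $\sum_ih_b(\hat u_i)=p$, and let $\hat\lambda$ be the least positive root of*

$$\sum_i\frac{\lambda f''_{\hat b}(\hat u_i)}{1+\lambda f''_{\hat b}(\hat u_i)}=p .$$

*Then $\hat\nu=\hat\lambda\sum_ig_{\hat b}(\hat u_i)^2/p$ converges to $\nu_*$ in probability. Hence $2\Lambda/\hat\nu\xrightarrow{\rm d}\chi_k^2$ under the null.*

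*Suppose instead that the solution is only stable, with any $\kappa<1$. Let $K$ be a compact neighborhood of $(\alpha_*,\sigma_*)$ on which this point is the unique minimizer of $\Psi$. Then (a)–(c) hold with all minima of $L$ taken over*

$$\Theta_K=\{\beta:(\alpha(\beta),\sigma(\beta))\in K\}.$$

*With probability tending to one, the resulting estimator is an unconstrained local minimizer of $L$.*

For $\gamma>0$, part (a) says that the multiplicative bias is $\alpha_*/\gamma$. The corrected test in (c) requires no knowledge of $\gamma$ or $\Sigma$.

### 2.5 Comparison with the classical regime

Classical theory corresponds to $\alpha_*=\gamma$ and $\nu_*=1$. Let $m_j=\mathbb E\,w^{(j)}(\gamma Z)$, where $w^{(j)}$ is the $j$th derivative.

**Theorem 3.** *Fix $\gamma\ge0$. As $\kappa\to0$, the solution in Theorem 1 satisfies*

$$\alpha_*=\gamma\big(1+c(\gamma)\kappa^2\big)+O(\kappa^3),\qquad \nu_*=1+c(\gamma)\kappa^2+O(\kappa^3),$$

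*where*

$$c(\gamma)=\frac{m_0m_4-2m_2^2}{8m_0^3(m_0+\gamma^2m_2)}>0,\qquad c(0)=1 .$$

The absence of linear terms helps explain the simulations in [11, 12]. The quadratic terms show that the conjectured rule cannot be exact in this model. For every $\gamma>0$ and all small $\kappa>0$, the estimator overstates effects and the uncorrected test rejects too often.

### 2.6 Reduction to independent covariates

Choose a $\Sigma$-orthonormal basis whose first vector is $d$. When testing, let its first $p-k$ vectors span $\{\beta_J=0\}$. Denote the coordinates of $\beta$ in this basis by $\theta$.

The design $X$ is now standard Gaussian. The margin vector is $A\theta$, where

$$A=\operatorname{diag}(y)X=[\mathbf M,N].$$

Here $\mathbf M$ consists of independent copies of $M$, and $N$ is an independent standard Gaussian matrix. Up to an additive constant, $L=\mathcal L(A\theta)$, where

$$\mathcal L(u)=\sum_i\rho(-u_i)-\tfrac12\log\det(A^\top W(u)A)+c_n,\qquad W(u)=\operatorname{diag}(w(u_i)).$$

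We compare $\mathcal L/n$ with the deterministic function

$$\mathcal F(u)=\max_{b>0}\Big\{\frac1n\sum_if_b(u_i)+\frac\kappa2\log b\Big\},$$

and choose $c_n$ so that $\mathcal L(0)=n\mathcal F(0)$. The maximizer $b(u)$ is the root of $\sum_ih_b(u_i)=\kappa n$.

### 2.7 Proof architecture

The plan adapts that of [19]: bound the estimator by a geometric argument, locate it by approximate message passing (AMP), and compare fits with and without the tested predictors.

**Step 1: decoupling the penalty.** We show that $\mathcal L/n$ is close to $\mathcal F$ uniformly over margin vectors, together with two derivatives (Section 3). Uniformity takes care of the dependence between the weights and the design.

**Step 2: locating the estimator.** After bounding its norm (Section 4), we run AMP from the fixed point of its state evolution. A conditional Gaussian comparison shows that all near-minimizers are close to the AMP iterate (Section 5).

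**Step 3: bounding $\Lambda$ from both sides.** A trial point built from the full fit bounds $\Lambda$ above. A trial point built from the reduced fit bounds it below. The second equation in (3) makes the two limit laws agree (Section 6). This step needs no convexity.

### 2.8 Prior art

The theory of the logistic MLE in [19, 18, 3, 22] builds on work on robust regression [5, 6]. Convex regularizers are treated in [14]. The closest results on bias-reducing penalties are those of Sterzinger and Kosmidis [17] and Sterzinger [16]. They concern the Diaconis–Ylvisaker penalty, which amounts to shrinking the responses and leaves a convex sum over observations. They do not cover Jeffreys' penalty. Corrections computed from the fit, for convex losses, appear in [1].

Several tools come from elsewhere. Spectral concentration at speed $n^2$ is developed in [9]. The conditioning behind AMP is due to Bolthausen [2], and our coordinates resemble those of [13]. Gaussian comparison after AMP was used by Celentano [4]. For separable non-convex losses, Vilucchio et al. [21] match Gordon's lower bound with AMP under a condition of the type $\mathbb E\psi^2<\kappa$.

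### 2.9 Notation

For $u\in\mathbb R^n$, write $\langle u\rangle=n^{-1}\sum_iu_i$ and $\|u\|_n=\|u\|/\sqrt n$. Scalar functions and products act on vectors entrywise. The matrix norms $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. "With high probability" (w.h.p.) means with probability tending to one. Constants $c,C>0$ do not depend on $n$.

## 3 Preliminaries

We use the standard fact that, w.h.p., all singular values of $A$ lie in $[c\sqrt n,3\sqrt n]$. We also need two known results.

**Lemma 1** ([19, Lemma 4]). *For each $r_0$ there is $c>0$ such that, w.h.p., $A^\top W(A\theta)A\succeq cnI$ for all $\|\theta\|\le r_0$.*

**Lemma 2** (Gordon [8]; see also [20]). *Let $N'\in\mathbb R^{n\times m}$, $z\in\mathbb R^n$ and $\zeta\in\mathbb R^m$ be independent and standard Gaussian. For closed $\mathcal U\subset\mathbb R^n$ and $\tau\ge0$,*

$$\mathbb P\big(N'x\in\mathcal U\text{ for some }\|x\|=\tau\big)\le2\,\mathbb P\big(\tau z+r\in\mathcal U\text{ for some }\|r\|\le\tau\|\zeta\|\big).$$

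This is the Gaussian min–max inequality applied to $\min_{\|x\|=\tau,\,u\in\mathcal U}\max_{\|a\|\le1}a^\top(N'x-u)$. It requires no convexity of $\mathcal U$.

The next result carries out Step 1.

**Proposition 1.** *For $F=\mathcal L$ and for $F=n\mathcal F$,*

$$\|\nabla F\|_\infty\le C,\qquad\|\nabla^2F\|\le C,\qquad\|\nabla^2F(u)-\nabla^2F(u')\|\le C\|u-u'\|_\infty.\tag{4}$$

*Moreover, for each $r_0$, uniformly over $\|u\|_n\le r_0$,*

$$\mathcal L(u)=n\mathcal F(u)+o_P(n),$$

$$\|\nabla\mathcal L(u)+g_{b(u)}(u)\|+\|\nabla^2\mathcal L(u)-\operatorname{diag}f''_{b(u)}(u)\|_F=o_P(\sqrt n).$$

*Proof.* See Appendix A. ∎

Step 3 needs three traces.

**Lemma 3.** *Fix a stable solution. There is a bounded continuous function $\phi$ with the following property. Let $\mathcal D$ be symmetric and $D$ diagonal, both of norm at most $C$ and arbitrarily dependent on $A$. Suppose that $\|\mathcal D-D\|_F=o_P(\sqrt n)$, and that the empirical law of the $D_{ii}$ converges in probability to the law of $f_{b_*}''(U)$. Put*

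$$\mathcal H=A^\top\mathcal DA/n,\qquad B=\phi(\mathcal H),\qquad T=I-ABA^\top\mathcal D/n.$$

*Then, in probability,*

$$\frac{\operatorname{tr}B}p\to\frac{\lambda_*}\kappa,\qquad\frac{\operatorname{tr}B\mathcal HB}p\to\frac{\lambda_*}\kappa,\qquad\frac{\operatorname{tr}T^\top\mathcal DT}n\to\frac\kappa{\lambda_*}.$$

*Proof.* See Appendix B. ∎

## 4 When is the estimator bounded?

**Proposition 2.** *If $\kappa<\kappa_{\rm MLE}(\gamma)$, there is $C$ such that, w.h.p., $\mathcal L(A\theta)\le\mathcal L(0)$ implies $\|\theta\|\le C$.*

*Proof.* The determinant is largest at $u=0$, and $\rho(-u)\ge u_-$. So $\mathcal L(u)\le\mathcal L(0)$ implies $\langle u_-\rangle\le\log2$. It therefore suffices to show that, w.h.p., $\langle(A\theta)_-\rangle\ge c$ for all unit vectors $\theta$.

Fix $(\alpha,\sigma)$ on the unit half-circle. The hypothesis gives $\mathbb EV_-^2>\kappa\sigma^2$. Choose $t$ with $\mathbb E\min(V_-,t)^2>\kappa\sigma^2$. Let $v=\alpha\mathbf M+\sigma z$ and $a=\min(v_-,t)$. For $\|r\|\le\sigma\|\zeta\|$,

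$$t\,\langle(v+r)_-\rangle\ge-\langle a(v+r)\rangle\ge\|a\|_n\big(\|a\|_n-\sigma\|\zeta\|/\sqrt n\big).$$

The right side has a positive limit. By Lemma 2, $\langle(A\theta)_-\rangle$ is bounded below w.h.p. over all $\theta$ with these values of $\alpha$ and $\sigma$. The minimum over such $\theta$ is $3$-Lipschitz in $(\alpha,\sigma)$ when $\|A\|\le3\sqrt n$. Compactness finishes the proof. ∎

In the globally stable case we may thus restrict both minima in $\Lambda$ to $\Theta_K$, with $K$ a large half-disc. It remains to prove the version of Theorem 2 for $\Theta_K$.

## 5 Asymptotic error of the estimator

Fix a stable solution and a set $K$ as in Theorem 2. The functions $U,R,\psi$ now refer to this solution. Put $\Psi_*=\Psi(\alpha_*,\sigma_*)$ and

$$\mathcal N_\eta=\{\theta\in\Theta_K:\mathcal F(A\theta)\le\Psi_*+\eta\}.$$

**Proposition 3.** *For every $\eta>0$, the set $\mathcal N_\eta$ is nonempty w.h.p. For every $\epsilon>0$ there is $\eta>0$ such that the following hold w.h.p.:*

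- *$\mathcal N_\eta$ has diameter at most $\epsilon$;*
- *each $\theta\in\mathcal N_\eta$ has $(\alpha(\theta),\sigma(\theta))$ within $\epsilon$ of $(\alpha_*,\sigma_*)$;*
- *for each $\theta\in\mathcal N_\eta$, the empirical law of $A\theta$ is within $2$-Wasserstein distance $\epsilon$ of the law of $U$.*

The proof occupies the next three subsections.

### 5.1 State evolution

For standard normals $Z,Z'$ with correlation $q$, independent of $M$, define

$$\mathcal C(q)=\frac{\mathbb E[R(\alpha_*M+\sigma_*Z)R(\alpha_*M+\sigma_*Z')]}{\kappa\sigma_*^2}.$$

By (3), $\mathcal C(1)=1$. Gaussian differentiation and Cauchy–Schwarz give $|\mathcal C'|\le\varrho:=\mathbb E\psi(V)^2/\kappa<1$. Hence

$$1-\mathcal C(q)\le\varrho(1-q),\qquad -1\le q\le1.\tag{5}$$

Let $Z_1,Z_2,\dots$ be independent standard normals, independent of $M$. Put $a^1=(1,0,\dots)$. Given a unit vector $a^s$ supported on the first $s$ coordinates, let

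$$V_s=\alpha_*M+\sigma_*\sum_ja_j^sZ_j.$$

Extend the orthonormal family $\Omega_1,\dots,\Omega_{s-1}$ in $L^2$ by a function $\Omega_s$ of $(M,Z_1,\dots,Z_s)$, so that its span contains $R(V_s)$. Define $a^{s+1}$ by $a_1^{s+1}=0$ and

$$R(V_s)=\sqrt\kappa\,\sigma_*\sum_{j\le s}a^{s+1}_{j+1}\Omega_j.\tag{6}$$

This is a unit vector because $\mathcal C(1)=1$. Also $a^1\cdot a^2=0$ and $a^{s+1}\cdot a^{s+2}=\mathcal C(a^s\cdot a^{s+1})$. So (5) yields

$$\mathbb E(V_{t+1}-V_t)^2\le2\sigma_*^2\varrho^{t-1}.\tag{7}$$

### 5.2 The AMP iterate

Fix $t$. Proposition 3 is unaffected if $N$ is multiplied on the right by an orthogonal matrix, even a random one. We use this freedom to write AMP in explicit coordinates.

Let $\omega_1,\dots,\omega_t$ be orthonormal vectors in $\mathbb R^n$, with $\omega_j$ a function of $(\mathbf M,z_1,\dots,z_j)$. Let $P_j$ project onto the orthogonal complement of the first $j$ of them. On an enlarged probability space, $N$ can be rotated into the form

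$$[c_1,\dots,c_{t+1},P_tN'],\qquad c_1=z_1,\qquad c_{j+1}=\chi_j\omega_j+P_jz_{j+1}.\tag{8}$$

Here $\mathbf M$, the $z_j$, the $\chi_j$ and $N'$ are independent. The $z_j$ and $N'$ are standard Gaussian, and $\chi_j^2$ is chi-square with $p-1-j$ degrees of freedom.

To verify (8), start from $N=[z_1,N_1]$ and $P_0=I$. At stage $j$ the unused block is

$$P_{j-1}N_j=\omega_j(\omega_j^\top N_j)+P_jN_j,$$

and the two terms are conditionally independent. Rotate the columns so that $\omega_j^\top N_j$ becomes $(\chi_j,0,\dots,0)$. The second term keeps its law, so it can be written as $P_j[z_{j+1},N_{j+1}]$. This completes the induction.

Let $\boldsymbol\Omega_j$ and $\mathbf V_s$ be the vectors obtained by evaluating $\Omega_j$ and $V_s$ on the rows of $(\mathbf M,z_1,z_2,\dots)$. Take the $\omega_j$ to be the Gram–Schmidt orthonormalization of the $\boldsymbol\Omega_j$. The law of large numbers gives

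$$\|\chi_j\omega_j-\sqrt\kappa\,\boldsymbol\Omega_j\|_n=o_P(1),\qquad \|P_jz_{j+1}-z_{j+1}\|_n=o_P(1).$$

Define $\theta^\sharp=(\alpha_*,\sigma_*a^{t+1},0)\in\Theta_K$. By (6) and (8), $A\theta^\sharp$ equals $\mathbf V_{t+1}+R(\mathbf V_t)$ up to $o_P(1)$ in $\|\cdot\|_n$. Thus (7) gives

$$\|A\theta^\sharp-U(\mathbf V_t)\|_n^2\le2\sigma_*^2\varrho^{t-1}+o_P(1).\tag{9}$$

The entries of $U(\mathbf V_t)$ are independent copies of $U$. The fourth equation of (3) shows that $b(U(\mathbf V_t))\to b_*$. The second then gives

$$\mathcal F(U(\mathbf V_t))\to\mathbb Ef_{b_*}(U)+\tfrac\kappa2\log b_*=\Psi_*.$$

By (4), $\mathcal F$ is Lipschitz in $\|\cdot\|_n$. Taking $t$ large shows that $\mathcal N_\eta$ is nonempty w.h.p.

### 5.3 All near-minimizers are close to the iterate

Let $\epsilon>2\sigma_*\varrho^{t/2}$. We show that, for some $\eta>0$, the set $\mathcal N_\eta$ lies w.h.p. in the $\epsilon$-ball about $\theta^\sharp$. Since $t$ is arbitrary, this and (9) prove Proposition 3.

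Write $\theta=(\alpha,\vartheta,x)$ with $\vartheta\in\mathbb R^{t+1}$, and put $\tau=\|x\|$. Then $\sigma^2=\|\vartheta\|^2+\tau^2$. The triples $(\alpha,\vartheta,\tau)$ with $\theta\in\Theta_K$ and $\|\theta-\theta^\sharp\|\ge\epsilon$ form a compact set that does not depend on $n$. The function $\min_{\|x\|=\tau}\mathcal F(A\theta)$ is w.h.p. $C$-Lipschitz on this set. So it suffices to show, for each fixed triple, that this minimum exceeds $\Psi_*$ by a positive constant w.h.p.

Apply Lemma 2 to $N'$, conditionally on everything else. Up to an error $o_P(1)$ in $\|\cdot\|_n$, it replaces $A\theta$ by $v+r$, where

$$v=\alpha\mathbf M+\sum_{j\le t+1}\vartheta_jz_j+\tau z,\qquad r=\sum_{j\le t}\vartheta_{j+1}\chi_j\omega_j+P_tr',\qquad\|r'\|\le\tau\|\zeta\|.$$

All estimates below are uniform in $r'$. The entries of $v$ are independent copies of $\alpha M+\sigma Z$. Orthogonality gives $\|r\|_n^2\le\kappa\sigma^2+o_P(1)$. For any fixed $\lambda$ and $b$, it follows that

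$$\mathcal F(v+r)\ge\langle e_{\lambda,b}(v)\rangle-\frac{\|r\|_n^2}{2\lambda}+\frac\kappa2\log b\ge\mathcal S(\alpha,\sigma;\lambda,b)-o_P(1).\tag{10}$$

If $(\alpha,\sigma)\ne(\alpha_*,\sigma_*)$, choose $\lambda,b$ with $\mathcal S>\Psi_*$, and we are done.

Otherwise take $(\lambda,b)=(\lambda_*,b_*)$. By (2), the problem defining $e_{\lambda,b}$ is strongly convex. This improves (10) to

$$\mathcal F(v+r)\ge\Psi_*+c\,\|r-R(v)\|_n^2-o_P(1).\tag{11}$$

Put $q_s=\vartheta\cdot a^s/\sigma_*$. Then

$$2\sigma_*^2(1-q_{t+1})=\|\theta-\theta^\sharp\|^2>4\sigma_*^2\varrho^t.$$

In view of (5), some $s\le t$ must have $q_{s+1}\ne\mathcal C(q_s)$. For this $s$, equation (6) and the law of large numbers give

$$\big\langle(r-R(v))\,R(\mathbf V_s)\big\rangle=\kappa\sigma_*^2\big(q_{s+1}-\mathcal C(q_s)\big)+o_P(1).$$

So $\|r-R(v)\|_n$ is bounded away from zero, and (11) supplies the required gap. ∎

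### 5.4 Proof of Theorem 2(a) and (c)

By Propositions 1 and 3, the minimizer $\hat\theta$ belongs w.h.p. to $\mathcal N_\eta$, for each $\eta>0$. Therefore $(\alpha(\hat\theta),\sigma(\hat\theta))\to(\alpha_*,\sigma_*)$, and $\hat\theta$ is interior to $\Theta_K$ w.h.p. The empirical law of $\hat u=A\hat\theta$ converges to the law of $U$.

By rotational invariance, $(\hat\theta_2,\dots,\hat\theta_p)$ is uniform on a sphere given its norm. The quantity $\hat\beta_j-\alpha(\hat\beta)d_j$ is its inner product with a fixed vector of squared norm $(\Sigma^{-1})_{jj}-d_j^2$. This proves (a).

Since $h_b$ is strictly increasing in $b$, both $\hat b$ and $b(\hat u)$ converge to $b_*$. By (2), the empirical function defining $\hat\lambda$, divided by $n$, converges uniformly on an interval $[0,\lambda_*+c]$. Its limit is concave, equals $\kappa$ at $\lambda_*$, and has slope $(\kappa-\mathbb E\psi^2)/\lambda_*>0$ there. Thus $\hat\lambda\to\lambda_*$, and

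$$\hat\nu\to\lambda_*\mathbb Eg_{b_*}(U)^2/\kappa=\nu_*.$$

The last claim in (c) follows from (b). ∎

## 6 Likelihood ratio analysis

This section proves Theorem 2(b). By (4), the remainder in a second-order Taylor expansion of $\mathcal L$ with increment $z$ is at most $C\|z\|_\infty\|z\|^2$. It is therefore $o_P(1)$ whenever

$$\|z\|=O_P(1),\qquad\|z\|_\infty=O_P\big(\sqrt{\log n/n}\big).\tag{12}$$

### 6.1 A trial point from the full model

Let $\Xi\in\mathbb R^{p\times k}$ be independent of the data, with first row zero and other entries independent $\mathcal N(0,1/p)$. By rotational invariance, the law of $\Lambda$ is unchanged if the null constraint is replaced by $\Xi^\top\theta=0$.

Proposition 1 and Section 5.4 show that Lemma 3 applies to $\mathcal D=\nabla^2\mathcal L(\hat u)$. Since $\Xi$ is independent of $B$ and $\mathcal H$, both $\Xi^\top B\Xi$ and $\Xi^\top B\mathcal HB\Xi$ converge to $(\lambda_*/\kappa)I_k$. Set

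$$\delta=B\Xi(\Xi^\top B\Xi)^{-1}\Xi^\top\hat\theta.$$

Given the data, $\sqrt p\,\Xi^\top\hat\theta\sim\mathcal N(0,\sigma(\hat\theta)^2I_k)$, and the entries of $AB\Xi$ are Gaussian with bounded variance. So $\|\delta\|=O_P(n^{-1/2})$ and $A\delta$ satisfies (12).

The point $\hat\theta-\delta$ obeys the constraint and lies in $\Theta_K$ w.h.p. The gradient of the objective vanishes at $\hat\theta$. Hence

$$2\Lambda\le n\,\delta^\top\mathcal H\delta+o_P(1)=\frac{p\,\|\Xi^\top\hat\theta\|^2}{\lambda_*}+o_P(1).\tag{13}$$

The right side converges in law to $\nu_*\chi_k^2$.

### 6.2 A trial point from the reduced model

Return to the original constraint and write $A=[A_-,A_J]$. Let $\mathcal L_-$ be the objective built from $A_-$ alone. Let $\tilde\theta$ minimize $\mathcal L_-(A_-\,\cdot)$ over the reduced version of $\Theta_K$, and put $\tilde u=A_-\tilde\theta$. This fit is independent of $A_J$, and all of Section 5 applies to it.

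Let $\tilde g=-\nabla\mathcal L_-(\tilde u)$. Then $A_-^\top\tilde g=0$ w.h.p. By Proposition 1 and (3), $\|\tilde g\|_n^2\to\kappa\sigma_*^2/\lambda_*^2$.

Apply Lemma 3 to $A_-$ and $\mathcal D=\nabla^2\mathcal L_-(\tilde u)$. Define

$$x=\frac{\lambda_*}pA_J^\top\tilde g,\qquad\theta^\dagger=\Big(\tilde\theta-\frac1nBA_-^\top\mathcal DA_Jx,\;x\Big).$$

Then $\|x\|=O_P(n^{-1/2})$, so $\theta^\dagger\in\Theta_K$ w.h.p. Its margin vector is $u^\dagger=\tilde u+TA_Jx$. The matrix $T$ has bounded norm and is independent of $A_J$. So the increment satisfies (12), and

$$A_J^\top T^\top\mathcal DTA_J/n\to(\kappa/\lambda_*)I_k.$$

Taylor expansion yields

$$2\big(\mathcal L_-(\tilde u)-\mathcal L_-(u^\dagger)\big)=2\tilde g^\top A_Jx-\frac p{\lambda_*}\|x\|^2+o_P(1)=\frac{\lambda_*}p\|A_J^\top\tilde g\|^2+o_P(1).\tag{14}$$

Given $A_-$, the vector $A_J^\top\tilde g$ is $\mathcal N(0,\|\tilde g\|^2I_k)$. So (14) also converges in law to $\nu_*\chi_k^2$.

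### 6.3 Comparing the two determinants

We have $\mathcal L=\mathcal L_--\frac12\log\det S+\text{const}$, where $S$ is the Schur complement

$$S(u)=\min_Q\frac1n(A_J-A_-Q)^\top W(u)(A_J-A_-Q).$$

The minimum is in the positive semidefinite order. Let $\check u$ be the margin vector of the null-constrained minimizer of the full objective. Since $\mathcal L_-(\check u)\ge\mathcal L_-(\tilde u)$,

$$2\Lambda\ge2\big(\mathcal L_-(\tilde u)-\mathcal L_-(u^\dagger)\big)+\log\frac{\det S(u^\dagger)}{\det S(\check u)}.\tag{15}$$

Because $|(\log w)'|\le1$, property (12) gives $S(u^\dagger)\succeq(1-o_P(1))S(\tilde u)$. Lemma 1 gives $S(\tilde u)\succeq cI$ w.h.p.

By Proposition 1, both $\check u$ and $\tilde u$ come from near-minimizers of $\mathcal F$ in the reduced model. Proposition 3 then gives $\|\check u-\tilde u\|_n\to0$.

Let $Y=A_J-A_-Q$ be the minimizing residual at $\tilde u$. By Lemma 1, it is the product of $A_J$ with an independent matrix whose norm is bounded w.h.p. Its rows therefore satisfy $n^{-1}\sum_i\|Y_i\|^4=O_P(1)$. By Cauchy–Schwarz,

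$$S(\check u)\preceq Y^\top W(\check u)Y/n=S(\tilde u)+o_P(1).$$

The last term of (15) is thus at least $-o_P(1)$.

By (13)–(15), $2\Lambda$ is stochastically bounded above and below by variables converging to $\nu_*\chi_k^2$. This proves Theorem 2(b). ∎

## 7 Discussion

We have determined the bias, the variance and the likelihood-ratio law for Firth's method when $\kappa\le\kappa_c(\gamma)$, and under a stability condition beyond that range. Two questions remain.

- **How far does stability extend?** The range $\kappa\le\kappa_c(\gamma)$ lies inside the region where the MLE exists. Theorem 2 allows separated data, but there any solution has $b>2$, and we have not verified stability. Nor do we know whether the local optimum in Theorem 2 is then global. In particular, we do not settle the part of the conjecture in [12] that concerns separated data.
- **What happens for other designs?** Our proofs use Gaussian covariates, and we have not treated an intercept.

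## Appendix A. Proof of Proposition 1

For $\ell\in\mathbb R^n$ define

$$\Phi(\ell)=\log\det\big(X^\top\operatorname{diag}(e^\ell)X\big),\qquad\Phi_0(\ell)=\min_{b>0}\Big\{\sum_i\log(1+be^{\ell_i})-\kappa n\log b\Big\}.$$

The penalties in $\mathcal L$ and $n\mathcal F$ are $-\Phi/2$ and $-\Phi_0/2$, evaluated at $\ell=\log w(u)$.

**Smoothness.** Let $H$ be the orthogonal projection onto the range of $\operatorname{diag}(e^{\ell/2})X$. Then

$$\partial_i\Phi=H_{ii},\qquad\nabla^2\Phi=\operatorname{diag}(H_{ii})-H\circ H,$$

where $\circ$ is the entrywise product. Along a direction $z$, with $E=\operatorname{diag}(z)$, the derivative of $H$ is $(EH+HE)/2-HEH$. Its norm is at most $2\|z\|_\infty$. The operator norm is submultiplicative under $\circ$.

Similarly, $\partial_i\Phi_0=\bar h_i:=be^{\ell_i}/(1+be^{\ell_i})$ at the optimal $b$. The Hessian form of $\Phi_0$ is

$$\xi\mapsto\min_a\sum_i\bar h_i(1-\bar h_i)(\xi_i-a)^2.$$

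Since $\sum_i\bar h_i=\kappa n$, the optimal $\log b$ is $1$-Lipschitz in $\|\ell\|_\infty$. So $\log\bar h_i$ and $\log(\bar h_i(1-\bar h_i))$ are $2$-Lipschitz in that norm.

The first three derivatives of $\log w$ and of $\rho$ are bounded, and (4) follows by the chain rule. We also see that $\nabla(n\mathcal F)=-g_{b(u)}(u)$. The Hessian of $n\mathcal F$ is $\operatorname{diag}f''_{b(u)}(u)$ plus a bounded matrix of rank one.

**Fixed weights.** Fix $t$ and a deterministic $\ell\in[-t,t]^n$. Let $G=X^\top\operatorname{diag}(e^\ell)X$, and let $G_i$ omit the row $X_i$. The Sherman–Morrison formula gives

$$H_{ii}=\frac{e^{\ell_i}q_i}{1+e^{\ell_i}q_i},\qquad q_i=X_i^\top G_i^{-1}X_i.$$

W.h.p. every $G_i\succeq cnI$. Concentration of Gaussian quadratic forms gives $q_i=\operatorname{tr}G_i^{-1}+o_P(1)$, uniformly in $i$. Interlacing gives $\operatorname{tr}G_i^{-1}=\operatorname{tr}G^{-1}+O(1/n)$. The identity $\sum_iH_{ii}=p$ then forces $\operatorname{tr}G^{-1}=b+o_P(1)$.

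Thus $\mathbb E|H_{ii}-\bar h_i|\to0$, uniformly in $i$ and $\ell$. Integrating along the segment from $0$ to $\ell$ gives

$$\Phi(\ell)-\Phi(0)=\Phi_0(\ell)-\Phi_0(0)+o_P(n).\tag{16}$$

**All weights at once.** In $\Phi(\ell)$, replace each singular value $s$ of $\operatorname{diag}(e^{\ell/2})X$ by $\max(s,c\sqrt n)$. For small $c$, w.h.p. this changes nothing anywhere on the cube.

The modified left side of (16) is a $C$-Lipschitz function of $X$ in Frobenius norm. It deviates from its median by $\epsilon n$ with probability at most $2e^{-c\epsilon^2n^2}$, and (16) identifies the median. A union bound covers the $e^{O(n)}$ points of a grid of mesh $\epsilon$ in the cube.

Both $\Phi$ and $\Phi_0$ are $1$-Lipschitz for $\|\cdot\|_1$. Any $\ell$ with $\|\ell\|_n\le r_1$ is within $(\epsilon+r_1^2/t)n$ of the grid in that norm. So (16) holds uniformly on such balls. This proves the claim about $\mathcal L-n\mathcal F$.

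**Derivatives.** Let $\Delta=\mathcal L-n\mathcal F$. Suppose $|\Delta|\le\eta n$ on $\|u\|_n\le r_0+2$, with $\eta\le1$. Taking a step of length $\sqrt{\eta n}$ along the gradient and using (4) gives $\|\nabla\Delta\|\le C\sqrt{\eta n}$ on $\|u\|_n\le r_0+1$.

For $\xi\in\{\pm1\}^n$, compare the gradients at $u$ and $u+\eta^{1/4}\xi$. By (4), $\|\nabla^2\Delta(u)\xi\|\le C\eta^{1/4}\sqrt n$. Averaging the square over $\xi$ gives the same bound for $\|\nabla^2\Delta(u)\|_F$. Let $\eta\to0$. ∎

## Appendix B. Proof of Lemma 3

For $\operatorname{Im}z>0$ consider

$$s_n(z)=\frac1p\operatorname{tr}(\mathcal H-z)^{-1},\qquad\tilde s_n(z)=\frac1{n^2}\operatorname{tr}\big[(\mathcal H-z)^{-1}A^\top\mathcal D^2A\big].$$

These are Stieltjes transforms of measures $\mu_n$ and $\tilde\mu_n$. W.h.p. they have bounded support and $0\le\tilde\mu_n\le C\mu_n$.

Replacing $\mathcal D$ by $D$ changes both transforms by $o_P(1)$. After that, the row signs cancel and $A$ may be replaced by $X$. On the convex set $\{\|X\|\le3\sqrt n\}$, both transforms are $O(1/n)$-Lipschitz in $X$ for the Frobenius norm. They are $O(1)$-Lipschitz in $D$ for the operator norm. The concentration and grid argument of Appendix A therefore reduces the problem to deterministic $D$.

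Write $\mathsf D=f''_{b_*}(U)$. By the Marchenko–Pastur theorem for real weights [15], $s_n(z)\to s(z)$, the unique solution in the upper half-plane of

$$z=-\frac1s+\mathbb E\frac{\mathsf D}{1+\kappa s\mathsf D}.\tag{17}$$

Append an independent Gaussian column to $X$. By the Schur complement formula, the last diagonal entry of the enlarged resolvent is

$$\big(\mathbb E\mathsf D-z-\tilde s_n(z)\big)^{-1}+o_P(1).$$

By exchangeability of the columns, its mean tends to $s(z)$. Since $\tilde s_n$ concentrates, $\tilde s_n(z)\to\mathbb E\mathsf D-z-1/s(z)$.

By (2), the right side of (17) is analytic near $s=\lambda_*/\kappa$. By (3) it vanishes there, and its derivative is $\kappa(\kappa-\mathbb E\psi^2)/\lambda_*^2>0$. Its local inverse is real on the real axis and has positive imaginary part above it. By uniqueness, this inverse is $s(z)$.

The limits $\mu$ and $\tilde\mu$ consequently vanish on an interval around $0$, and

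$$\int x^{-1}d\mu=\lambda_*/\kappa,\qquad\int x^{-1}d\tilde\mu=\mathbb E\mathsf D-\kappa/\lambda_*.$$

Choose a bounded continuous $\phi$ equal to $1/x$ outside that interval. The three normalized traces are

$$\int\phi\,d\mu_n,\qquad\int x\phi^2d\mu_n,\qquad\frac{\operatorname{tr}\mathcal D}n-\int(2\phi-x\phi^2)\,d\tilde\mu_n,$$

and they have the stated limits. ∎

## Appendix C. Proof of Theorem 1

Throughout, $b\le2$ and we omit the subscript $b$. The bracket in (1) decreases in $|u|$ and lies in $[4w,4/3]$. So $f''$ decreases in $|u|$, and

$$4w^2\le f''\le\tfrac43w\le\tfrac13,\qquad h\le\tfrac13.\tag{18}$$

The function $g$ decreases from $1$ to $0$, with $g(-u)=1-g(u)$. For $u\ge0$,

$$g(u)\le\rho'(-u),\qquad g(u)=\int_u^\infty f''\le\frac{f''(u)}{w(u)}\rho'(-u)\le2f''(u).\tag{19}$$

### C.1 Stability and uniqueness

Take a solution, marked by stars. Since $0<\psi<1$, we have $\mathbb E\psi^2<\mathbb E\psi=\kappa$.

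Write $\mathsf g=g(U)>0$. For every $t$, equations (3) give

$$\|(tM+Z)_-\|_{L^2}\|\mathsf g\|_{L^2}>-\mathbb E[(tM+Z)\mathsf g]=\kappa\sigma_*/\lambda_*=\sqrt\kappa\,\|\mathsf g\|_{L^2}.$$

Hence $\kappa<\kappa_{\rm MLE}(\gamma)$.

The function $\Psi_0(\alpha,\sigma)=\mathcal S(\alpha,\sigma;\lambda_*\sigma/\sigma_*,b_*)$ is a lower bound for $\Psi$. It touches $\Psi$ at $(\alpha_*,\sigma_*)$ and is stationary there. Its Hessian form in the direction $(\dot\alpha,\dot\sigma)$ is

$$\mathbb E\Big[\frac{f''(U)}{1+\lambda f''(U)}\Big(\dot\alpha M+\dot\sigma\frac{U-\alpha M}\sigma\Big)^2\Big],\qquad\lambda=\lambda_*\sigma/\sigma_*.$$

This is positive definite, because $U$ is strictly increasing in $Z$. So $(\alpha_*,\sigma_*)$ is the unique minimizer of $\Psi_0$, and hence of $\Psi$. The boundary $\sigma=0$ is covered by the continuous extension of $\Psi_0$.

The Hessian of $\mathcal S$ in $(1/\lambda,\log b)$, in a direction $(a_1,a_2)$, is

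$$-\frac{a_2^2}2\mathbb E[h(1-h)]-\mathbb E\frac{(a_1\lambda g+a_2b\,\partial_bf')^2}{f''+1/\lambda},$$

with all functions evaluated at $U$. This is negative definite. So $(\lambda_*,b_*)$ is determined by $(\alpha_*,\sigma_*)$, which proves uniqueness.

The Schur complement of this block is $\nabla^2\Psi\succeq\nabla^2\Psi_0\succ0$. The full Hessian of $\mathcal S$ is therefore nonsingular. By the implicit function theorem, the solution continues smoothly in $\kappa$ and remains stable nearby.

### C.2 A priori bounds

Let $s^2=\alpha^2+\sigma^2$, and let $\varphi_s$ be the $\mathcal N(0,s^2)$ density. The density of $V$ is

$$2\varphi_s(v)\,\mathbb E\rho'\big(\gamma\alpha v/s^2+\gamma\sigma Z/s\big).$$

It is at most $2\varphi_s(v)$, and $|V|$ has the law of $s|Z|$. It is at least $2\varphi_s(v)\rho'(-\gamma|v|/s)$, because $\rho'(-a+z)+\rho'(-a-z)\ge2\rho'(-a)$ for $a\ge0$.

**Bound on $\lambda$.** As $\lambda\to\infty$, $U(v)\to\infty$ uniformly over $|v|\le1$ and $b\le2$. By (19), $\lambda f''(U(v))\ge(U(v)-v)/2$. So for large $\lambda$ we have $\psi(v)-h(U(v))\ge1/2$ on $[-1,1]$.

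Where $\psi(v)<h(U(v))$, we have $\lambda f''<bw$. There (18) gives $w<1/(2\lambda)$, and $dv/du=1+\lambda f''\le3/2$. It follows that $\int(h(U(v))-\psi(v))_+\,dv\le C/\lambda$. Therefore

$$\mathbb E\psi(V)-\mathbb Eh(U)\ge\varphi_s(1)(1-2C/\lambda).$$

The left side vanishes at a solution, so $\lambda$ is bounded by an absolute constant.

**Bound on $s$.** Since $U=V+\lambda g(U)$, equations (3) imply $\mathbb E[Ug(U)]=0$. Changing variables and using (19),

$$\mathbb E[U_+g(U)]\le\frac{2\varphi(0)}s\int_0^\infty ug\,(1-\lambda g')\,du\le\frac{2\varphi(0)}s\Big[\frac{\pi^2}{12}+\frac\lambda2\Big(\log2-\frac12\Big)\Big].$$

Put $S=2s/(1+\gamma)$. For $x\ge0$ we have $e^{-x^2/2}\ge1-x/2$ and $2\rho'(-x)\ge1-x/2$. So the density of $V$ is at least $\varphi(0)s^{-1}(1-|v|/S)_+$. Also $U\le V+\lambda$, and $g\ge1/2$ on the negative axis. Hence

$$\mathbb E[U_-g(U)]\ge\frac{\varphi(0)}{12s}\,\frac{(S-\lambda)_+^3}S.$$

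Comparing the two bounds gives

$$(S-\lambda)_+^3/S\le2\pi^2+12\lambda(\log2-\tfrac12).\tag{20}$$

Thus $s\le C(1+\gamma)$. Finally, (3) and (18) give $\lambda\ge3\kappa$, $b\ge4\kappa$ and $\kappa\le1/3$.

### C.3 The branch of solutions

Substitute $\sigma=\sqrt\kappa\,\bar\sigma$, $\lambda=\kappa\bar\lambda$ and $b=\kappa\bar b$ in (3), and cancel the powers of $\kappa$. The resulting equations are smooth and even in $\sqrt\kappa$. At $\kappa=0$ they read

$$\mathbb E[M\rho'(-\alpha M)]=0,\qquad\bar\sigma^2=\bar\lambda^2\,\mathbb E\rho'(-\alpha M)^2,\qquad\bar\lambda\,\mathbb Ew(\alpha M)=\bar b\,\mathbb Ew(\alpha M)=1.$$

They are solved by $\alpha=\gamma$ and $\bar\sigma^2=\bar\lambda=\bar b=1/m_0$. The Jacobian is triangular, after reordering, and nonsingular. So for small $\kappa$ there is a solution with

$$\alpha=\gamma+O(\kappa),\qquad\sigma^2,\ \lambda,\ b=\kappa/m_0+O(\kappa^2).\tag{21}$$

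Let $\kappa_c$ be the supremum of the values up to which this branch continues with $b\le2$. By Section C.2, the branch has a limit point at $\kappa_c$. This point has $\sigma>0$ by the second equation of (3), so it is a solution. Section C.1 continues the branch through it. By maximality, $b=2$ at $\kappa_c$, and $b>2$ at some arbitrarily close larger values of $\kappa$.

It remains to bound $\kappa_c$. If $b=2$ and $\lambda\le3/2$, then (1) gives $\psi(V)<h(U)$ almost surely, which contradicts (3). So the branch passes through $\lambda=3/2$ at some $\kappa<\kappa_c$. At that point the right side of (20) is below $23.3$, whereas $5.5^3/7>23.7$. Hence $s<\bar s:=3.5(1+\gamma)$.

The function $\psi(v)$ decreases in $|v+\lambda/2|$. Therefore

$$\kappa\ge\mathbb E\psi(\bar s|Z|)\ge\frac{2\varphi(0)}{\bar s}\int_0^\infty\psi(v)\Big(1-\frac{v^2}{2\bar s^2}\Big)dv=\frac{2\varphi(0)}{\bar s}\Big[R(0)-\frac1{\bar s^2}\int_0^\infty vR(v)\,dv\Big].$$

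By (18), $R(0)=\lambda g(R(0))\ge\frac32(\frac12-\frac13R(0))$, so $R(0)\ge1/2$. By (19), the last integral is at most $\frac32\cdot\frac{\pi^2}{12}$. The bracket thus exceeds $0.39$, and

$$\kappa_c>\frac{0.79\cdot0.39}{3.5(1+\gamma)}>\frac1{12(1+\gamma)}.\qquad∎$$

## Appendix D. Proof of Theorem 3

Put $q=\sigma^2$ and $\varepsilon=\kappa/m_0$. By (21), each of $q,\lambda,b$ is $\varepsilon+O(\varepsilon^2)$.

Write $M=yG$, where $G$ is standard normal and $\mathbb P(y=1\mid G)=\rho'(\gamma G)$. Let $r(x)=\mathbf 1_{\{y=1\}}-\rho'(x)$ and $\Gamma(x)=y\,g_b(U(yx))$. Then

$$\Gamma(x)=\Big(r+\frac{bw'}{2(1+bw)}\Big)\big(x+\lambda\Gamma(x)\big).$$

With $x=\alpha G+\sigma Z$, system (3) becomes

$$\mathbb E[G\Gamma]=0,\qquad\lambda^2\mathbb E\Gamma^2=\kappa q,\qquad-\lambda\mathbb E\Gamma'=\kappa,\qquad\mathbb Eh_b(x+\lambda\Gamma)=\kappa.\tag{22}$$

All functions involved have bounded derivatives of every order, so the following expansions are uniform in $x$. Iterating the equation for $\Gamma$, with $r'=-w$, gives

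$$\Gamma=r+\tfrac b2w'-\lambda rw+\varepsilon^2\big(\tfrac12rw''+rw^2-ww'-\tfrac12r^2w'\big)+O(\varepsilon^3).$$

Let $\mathcal MF=\mathbb E[F(\gamma G+\sigma Z)\mid G]$. Averaging over $Z$ applies $1+\frac q2\partial^2+\frac{q^2}8\partial^4$, up to $O(\varepsilon^3)$. Averaging over $y$ then replaces $r,r^2,r^3$ by $0,w,w'$. With errors $O(\varepsilon^3)$, and all functions evaluated at $\gamma G$, we get

$$\begin{aligned}
\mathcal M\Gamma&=\tfrac{b-q}2w'+\tfrac{\varepsilon^2}8w''',\\
\mathcal M\Gamma'&=-w+\lambda w^2+\tfrac{b-q}2w''+\varepsilon^2\big(\tfrac12w'^2-w^3+\tfrac18w^{(4)}\big),\\
\mathcal M\Gamma^2&=w+(q-2\lambda)w^2+\varepsilon^2\big(w^3-\tfrac12w'^2\big),\\
\mathcal M\,h_b(\cdot+\lambda\Gamma)&=b\big[w+\varepsilon\big(\tfrac12w''-w^2\big)\big].
\end{aligned}$$

Note that $\mathbb E[G^2w(\gamma G)]=m_0+\gamma^2m_2>0$. The first equation of (22) therefore gives $\alpha-\gamma=O(\varepsilon^2)$. The second and third give $q/\lambda=1+O(\varepsilon^2)$. The third and fourth give $b/\lambda=1-\varepsilon m_2/(2m_0)+O(\varepsilon^2)$. Hence

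$$Q:=\frac{b-q}2m_2+\frac{\varepsilon^2}8m_4=\varepsilon^2\,\frac{m_0m_4-2m_2^2}{8m_0}+O(\varepsilon^3).$$

Gaussian integration by parts gives $\mathbb E[G\,\mathcal M\Gamma]=\gamma Q+O(\varepsilon^3)$. Returning to the first equation of (22),

$$\alpha-\gamma=\frac{\gamma Q}{m_0+\gamma^2m_2}+O(\varepsilon^3).$$

This is the claimed expansion of $\alpha_*$.

Next add the expansions of $\mathcal M\Gamma^2$ and $\mathcal M\Gamma'$. Moving from $\gamma$ to $\alpha$ contributes $-(\alpha-\gamma)\mathbb E[Gw'(\gamma G)]$. So

$$\mathbb E[\Gamma^2+\Gamma']=Q-(\alpha-\gamma)\gamma m_2+O(\varepsilon^3)=\frac{m_0Q}{m_0+\gamma^2m_2}+O(\varepsilon^3).$$

Dividing by $-\mathbb E\Gamma'=m_0+O(\varepsilon)$ gives the expansion of $\nu_*-1$.

Finally, we check the sign. The Fourier transform of $w$ is

$$\frac{\pi\xi}{\sinh\pi\xi}=\prod_{j\ge1}\Big(1+\frac{\xi^2}{j^2}\Big)^{-1}=\mathbb E\exp\Big(-\xi^2\sum_j\frac{E_j}{j^2}\Big),$$

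where the $E_j$ are independent standard exponentials. Thus $-m_2/m_0$ and $m_4/m_0$ are the second and fourth moments of the density proportional to $e^{-\gamma^2\xi^2/2}\,\pi\xi/\sinh\pi\xi$. This density is a mixture of centered Gaussians, so $m_0m_4\ge3m_2^2>0$. Hence $c(\gamma)>0$.

At $\gamma=0$ we have $(m_0,m_2,m_4)=(\frac14,-\frac18,\frac14)$, which gives $c(0)=1$. ∎
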